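\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wOb}{\wt{Ob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\iint@}{}
\newcommand{\In}{\mathit{int}}

\begin{document}
\parskip=2mm

\begin{center}
{\bf\Large Classification and lifting of $(\Pi,\lambda)$-structures\\[1mm] on C-systems}

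\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Voevodsky constructed $(\Pi,\lambda)$-structures on the C-system $CC(\C,p)$ from pull-back squares based on a universe $p$ in a locally cartesian closed category $\C$. We turn this construction into a classification. For an arbitrary universe category we construct a universe in presheaves on $\C$ that defines the same C-system, and whose squares are in bijection with the $(\Pi,\lambda)$-structures whose products are dependent products in $\C$. More generally, we determine which interpretations of a C-system with a $(\Pi,\lambda)$-structure lift to homomorphisms into C-systems with induced structures. The obstruction can be non-trivial, so Voevodsky's interpretation lifting conjecture is false. Presheaves cannot be avoided in general, and we give the exact condition for a lift to exist inside a given Grothendieck topos. For the simplicial model we show that the original construction is already a bijection.
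\end{abstract}

\section{Introduction}

C-systems, a reformulation of Cartmell's contextual categories \cite{Cartmell}, are strict algebraic models of dependent type theory. Let $\C$ be a category with a final object and let $p:\wt U\sr U$ be a universe in $\C$, that is, a morphism with chosen pull-backs. These data define a C-system $CC(\C,p)$ and a fully faithful functor $\In:CC(\C,p)\sr\C$, see \cite{Vuniv}. Voevodsky showed in \cite[Construction 4.3]{V15} that, if $\C$ is locally cartesian closed, then a pull-back square
\begin{equation}\label{eq:P}
\begin{CD}
I_p(\wt U) @>\wt P>> \wt U\\
@VI_p(p)VV @VVpV\\
I_p(U) @>P>> U
\end{CD}
\end{equation}
induces a $(\Pi,\lambda)$-structure on $CC(\C,p)$. We call such a square a \emph{$P$-structure} on $p$. He also gave a sufficient condition for a functor of universe categories to respect the induced structures \cite[Theorem 7.1]{V15}.

Which $(\Pi,\lambda)$-structures arise in this way? The strongest answer known to us is \cite[Lemma 2.6]{V17}: the construction is a bijection if the restricted Yoneda functor from $\C$ to presheaves on $CC(\C,p)$ is fully faithful. This covers the category of presheaves on a C-system, where it amounts to Awodey's description of products in natural models \cite{Awodey}. It does not cover the simplicial model \cite{KL}. Other work weakens local cartesian closure \cite{Awodey,HX}, or replaces the types of a model in order to make its products strict \cite{LW}, but does not address this question.

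Our main result, Theorem \ref{th:class}, assumes nothing about the universe category $(\C,p)$. It gives a canonical universe $p^\sharp$ in presheaves on $\C$ that defines the same C-system as $p$. The $P$-structures on $p^\sharp$ are in bijection with the $(\Pi,\lambda)$-structures on $CC(\C,p)$ whose products are preserved by $\In$. Every structure induced by a square (\ref{eq:P}) has this property.

We deduce this from Theorem \ref{th:pilift}, which concerns any functor $M:CC\sr\C$ that preserves the final object and the canonical squares of a C-system with a $(\Pi,\lambda)$-structure. Such a functor lifts to a homomorphism into a structure induced in presheaves on $\C$ if and only if it preserves products and has no monodromy. In that case there is an initial lift. As a consequence, the functoriality condition of \cite{V15} becomes necessary and sufficient (Theorem \ref{th:funct}).

Voevodsky conjectured that, when products are ignored, a lift always exists \cite[Conjecture 6.15]{Vuniv}, and a proof was given by Bordg \cite{Bordg}. Example \ref{ex:conj} shows that the conjecture is false, even for a fully faithful $M$ that preserves products. Remark \ref{rem:Bordg} identifies the step of \cite{Bordg} that fails. Lemma \ref{lem:nomon} shows that the conjecture does hold for two large classes of functors.

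One would like to stay in $\C$ rather than pass to presheaves. This is impossible in general, even if $\C$ is a topos and the universe may be changed (Examples \ref{ex:graph} and \ref{ex:sets}). Theorem \ref{th:topos} gives the exact condition for a lift to exist in a Grothendieck topos. For the simplicial model, and for Shulman's models in $(\infty,1)$-toposes \cite{Shulman}, no change is needed: the construction of \cite{V15} is itself a bijection (Corollary \ref{cor:kan}).

The universe $p_M$ used below was suggested by Voevodsky \cite{Vnote} and is the one used in \cite{Bordg}. The objects of Lemma \ref{lem:exp} are local universes in the sense of \cite{LW}. Weak and strict morphisms of contextual categories without type formers are compared by Almeida \cite{Almeida}. To the best of our recollection that paper has a loop-freeness criterion for set-valued models, and we claim no priority for that case of Theorem \ref{th:lift}.

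As in \cite{V15}, composition is written in the diagrammatic order, so $f\circ g$ means first $f$ and then $g$. We write $\wh\C$ for the category of presheaves on $\C$, formed in a larger set-theoretic universe if $\C$ is large, and $y$ for the Yoneda embedding. C-systems are small. A \emph{cartesian morphism} between two morphisms is a pull-back square having them as its vertical sides.

\section{Interpretations of C-systems and their lifts}

Let $CC$ be a C-system. Let $Ob_1$ and $\wOb_1$ be its presheaves of types and terms, and let $\partial:\wOb_1\sr Ob_1$ send a term to its type. For $A\in Ob_1(\Gamma)$ we write $\Gamma.A$ for $A$ regarded as an object, $p_A:\Gamma.A\sr\Gamma$ for its projection, and $q(f,A):\Delta.f^*A\sr\Gamma.A$ for the canonical morphism over $f:\Delta\sr\Gamma$. The terms of type $A$ are the sections $o$ of $p_A$. The diagonal is a term $\delta_A\in\wOb_1(\Gamma.A)$ with
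\begin{equation}\label{eq:delta}
q(f,A)^*\delta_A=\delta_{f^*A},\qquad o^*\delta_A=o .
\end{equation}
Since the canonical squares are pull-backs, so is the left square below.
\begin{equation}\label{eq:sq}
\begin{CD}
y(\Gamma.A) @>\delta_A>> \wOb_1\\
@Vy(p_A)VV @VV\partial V\\
y\Gamma @>A>> Ob_1
\end{CD}
\qquad\qquad\qquad
\begin{CD}
M(\Gamma.A) @>\wt\phi(\delta_A)>> \wt U\\
@VM(p_A)VV @VVpV\\
M\Gamma @>\phi(A)>> U
\end{CD}
\end{equation}

For a universe $p$ and $F:X\sr U$, the chosen pull-back is $(X;F)$, with projections $p_{X,F}$ to $X$ and $Q(F)$ to $\wt U$. For $f:X'\sr X$ we write $Q(f,F):(X';f\circ F)\sr(X;F)$ for the induced morphism. In $CC(\C,p)$ we identify the types and terms over $\Gamma$ with the morphisms from $\In\,\Gamma$ to $U$ and $\wt U$. Then $\In(\Gamma.F)=(\In\,\Gamma;F)$, $q(f,F)=Q(f,F)$ and $\delta_F=Q(F)$. The objects $\In\,\Gamma$ of $\C$ are called \emph{contexts}.

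\begin{definition}
An \emph{interpretation} of $CC$ is a functor $M:CC\sr\C$ that takes $pt$ to a final object and canonical squares to pull-back squares. A \emph{lift} of $M$ to a universe $p$ in $\C$ is a pair of families of functions, natural in $\Gamma$,
$$\phi:Ob_1(\Gamma)\sr\Hom(M\Gamma,U),\qquad \wt\phi:\wOb_1(\Gamma)\sr\Hom(M\Gamma,\wt U),$$
such that $\wt\phi(o)\circ p=\phi(\partial o)$ and the right square of (\ref{eq:sq}) is a pull-back for all $\Gamma$ and $A$.
\end{definition}

\begin{lemma}\label{lem:hom}
Lifts of $M$ to $p$ are in bijection with pairs consisting of a homomorphism $H:CC\sr CC(\C,p)$ and a natural isomorphism $\psi_\Gamma:\In(H\Gamma)\sr M\Gamma$. The bijection is determined by
$$H(A)=\psi_\Gamma\circ\phi(A),\qquad H(o)=\psi_\Gamma\circ\wt\phi(o).$$
\end{lemma}
\begin{proof}
Given $(H,\psi)$, the formulas define natural families $\phi$ and $\wt\phi$. Since $H(\delta_A)=Q(H(A))$, the right square of (\ref{eq:sq}) is isomorphic to the chosen square of $H(A)$.

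Given a lift, define $H$ and $\psi$ by induction on length, starting from $H(pt)=pt$. Let $H(\Gamma.A)$ be the extension of $H\Gamma$ by $\psi_\Gamma\circ\phi(A)$. Let $\psi_{\Gamma.A}$ be the unique morphism, necessarily invertible, with
$$\psi_{\Gamma.A}\circ M(p_A)=p_{H(A)}\circ\psi_\Gamma,\qquad \psi_{\Gamma.A}\circ\wt\phi(\delta_A)=Q(H(A)).$$
Put $H(f)=\psi\circ M(f)\circ\psi^{-1}$. Then $H$ respects lengths and projections, and it commutes with $f^*$ because $\phi$ is natural. By the first equation of (\ref{eq:delta}), the morphisms $H(q(f,A))$ and $q(Hf,HA)$ have the same compositions with the two projections of their codomain, so they are equal. Thus $H$ is a homomorphism. The formula for $H(o)$ follows from the second equation of (\ref{eq:delta}). Each step was forced, so the two constructions are mutually inverse.
\end{proof}

Write $\wh M:CC\sr\wh\C$ for $M$ followed by $y$. By Lemma \ref{lem:hom}, Voevodsky's conjecture says that $\wh M$ always has a lift to some universe in $\wh\C$.

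For $Z\in\C$ let $T_Z$ be the following category. Its objects are the triples $(\Gamma,A,x)$ with $A\in Ob_1(\Gamma)$ and $x:Z\sr M\Gamma$. Its morphisms are the $f:(\Delta,f^*A,x)\sr(\Gamma,A,x\circ Mf)$ for $f:\Delta\sr\Gamma$. Put
$$\Fib(\Gamma,A,x)=\{a:Z\sr M(\Gamma.A)\mid a\circ M(p_A)=x\}.$$
Composition with $M(q(f,A))$ makes $\Fib$ a functor on $T_Z$. It takes every morphism to a bijection, because $M$ is an interpretation. Hence every zigzag of morphisms of $T_Z$ induces a bijection.

\begin{definition}
$M$ \emph{has no monodromy} if, for every $Z$, every closed zigzag in $T_Z$ induces the identity.
\end{definition}

Let $L:\wh{CC}\sr\wh\C$ be the left adjoint of the restriction functor $M^*$, so that $L(y\Gamma)=yM\Gamma$. Let $p_M:\wt U_M\sr U_M$ be $L(\partial)$. The unit $\eta$ of the adjunction gives families $\phi_M$ and $\wt\phi_M$.

\begin{theorem}\label{th:lift}
For an interpretation $M:CC\sr\C$ the following are equivalent:
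\begin{enumerate}
\item $\wh M$ has a lift to some universe in $\wh\C$;
\item $M$ has no monodromy;
\item $(\phi_M,\wt\phi_M)$ is a lift of $\wh M$ to $p_M$.
\end{enumerate}
When they hold, lifts of $\wh M$ to a universe $p$ in $\wh\C$ are in bijection with cartesian morphisms $p_M\sr p$.
\end{theorem}
\begin{proof}
A lift identifies $\Fib(\Gamma,A,x)$ with the fiber of $\wt U(Z)\sr U(Z)$ over the image of $x$ under $\phi(A)$. By (\ref{eq:delta}) these identifications are compatible with the morphisms of $T_Z$. So 1 implies 2. Clearly 3 implies 1.

The presheaf $Ob_1$ is the colimit of the $y\Gamma$ over its category of elements $(\Gamma,A)$. Colimits of presheaves are stable under pull-back, so by (\ref{eq:sq}) $\wOb_1$ is the colimit of the $y(\Gamma.A)$ over the same category. Applying $L$ and evaluating at $Z$ gives
$$U_M(Z)=\pi_0(T_Z),\qquad \wt U_M(Z)=\operatorname{colim}_{T_Z}\Fib .$$
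The fiber of $p_M$ over the component of $(\Gamma,A,x)$ is therefore the quotient of $\Fib(\Gamma,A,x)$ by the action of the closed zigzags. Condition 3 says that all these quotient maps are bijective. So 2 and 3 are equivalent.

By adjunction, natural pairs $(\phi,\wt\phi)$ with $\wt\phi(o)\circ p=\phi(\partial o)$ correspond to commutative squares $p_M\sr p$. Every element of $U_M$ is in the image of some $\phi_M(A)$. Hence, given 3, the square is a pull-back exactly when the pair is a lift.
\end{proof}

\begin{lemma}\label{lem:Lpb}
If $M$ has no monodromy, then $L$ preserves all pull-backs of $\partial$.
\end{lemma}
\begin{proof}
For $X\sr Ob_1$ consider the comparison $L(X\times_{Ob_1}\wOb_1)\sr LX\times_{U_M}\wt U_M$. Both sides preserve colimits in $X$. For representable $X$ the comparison is invertible by condition 3.
\end{proof}

\begin{lemma}\label{lem:nomon}
$M$ has no monodromy in each of the following cases:
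\begin{enumerate}
\item $CC=CC(\C_0,p)$ and $M=\In\circ\Phi$, where $\Phi:\C_0\sr\C$ preserves the final object and the pull-backs of $p$;
\item every connected component of the category of elements of $Ob_1$ is filtered.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, applying $\Phi$ and $y$ to types and terms gives a lift of $\wh M$ to $y\Phi(p)$. In the second case, the image of a closed zigzag $(\Gamma_i,A_i,x_i)$ in the category of elements has a cocone $c_i:(\Gamma_i,A_i)\sr(\Gamma,A)$. The morphism $x_i\circ M(c_i)$ does not depend on $i$. So the zigzag has a cocone in $T_Z$, and it induces the identity.
\end{proof}

The second case applies if $Ob_1$ is a coproduct of representables. It also applies if $Ob_1$ is an increasing union of representables, as happens when a cumulative hierarchy of universes exhausts the types.

\section{Lifts of C-systems with $(\Pi,\lambda)$-structures}

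For a presheaf $F$ on $CC$ define a presheaf $DF$ over $Ob_1$ by
$$DF(\Gamma)=\coprod_{A\in Ob_1(\Gamma)}F(\Gamma.A),\qquad f^*(A,s)=(f^*A,\,q(f,A)^*s).$$
Then $Ob_2=D(Ob_1)$ and $\wOb_2=D(\wOb_1)$. A \emph{$(\Pi,\lambda)$-structure} is a cartesian morphism $(\Pi,\lambda):D(\partial)\sr\partial$.

For a universe $p$ in a locally cartesian closed category, morphisms $X\sr I_p(V)$ correspond naturally to pairs $(F:X\sr U,\ G:(X;F)\sr V)$, see \cite[Section 3]{V15}. We identify the two. The elements of $Ob_2(\Gamma)$ and $\wOb_2(\Gamma)$ in $CC(\C,p)$ thus become the morphisms from $\In\,\Gamma$ to $I_p(U)$ and $I_p(\wt U)$. The structure \emph{induced} by a $P$-structure is composition with $P$ and $\wt P$.

In this section $CC$ has a $(\Pi,\lambda)$-structure, and $M:CC\sr\C$ is an interpretation such that each $M(p_A)$ has pull-backs along all morphisms. The last condition holds if $\C$ has fiber products, and it holds for $\In$. Given $x:Z\sr M\Gamma$ and $A\in Ob_1(\Gamma)$, we write $Z_A=Z\times_{M\Gamma}M(\Gamma.A)$.

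Let $(A,B)\in Ob_2(\Gamma)$ and let $w:W\sr\Gamma$ be the projection of $W=\Gamma.\Pi(A,B)$. For $f:\Delta\sr\Gamma$, the inverse of $\lambda$ gives a natural bijection from the morphisms $\Delta\sr W$ over $\Gamma$ to the morphisms $\Delta.f^*A\sr\Gamma.A.B$ over $\Gamma.A$. Let $ev:W.w^*A\sr\Gamma.A.B$ be the image of $Id_W$.

\begin{definition}
$M$ \emph{preserves products} if, for all $(A,B)$ and all $x:Z\sr M\Gamma$, the function
$$\Hom_{M\Gamma}(Z,MW)\sr\Hom_{M(\Gamma.A)}(Z_A,M(\Gamma.A.B)),\qquad z\mapsto (z\times Id)\circ M(ev),$$
is a bijection.
\end{definition}

The pair $(W,ev)$ is determined up to isomorphism by its universal property in $CC$. So this condition does not depend on the choice of the $(\Pi,\lambda)$-structure.

A lift to a universe $p$ in a locally cartesian closed category identifies $M(\Gamma.A)$ with $(M\Gamma;\phi(A))$. It therefore defines morphisms
$$\phi_2(A,B)=(\phi(A),\phi(B)):M\Gamma\sr I_p(U),\qquad \wt\phi_2(A,b)=(\phi(A),\wt\phi(b)):M\Gamma\sr I_p(\wt U).$$
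By Lemma \ref{lem:hom}, the homomorphism $H$ takes $(A,B)$ to $\psi_\Gamma\circ\phi_2(A,B)$, and likewise for terms. Hence $H$ is a homomorphism into the $(\Pi,\lambda)$-structure induced by $(P,\wt P)$ if and only if
\begin{equation}\label{eq:pilift}
\phi(\Pi(A,B))=\phi_2(A,B)\circ P,\qquad \wt\phi(\lambda(A,b))=\wt\phi_2(A,b)\circ\wt P .
\end{equation}
In this case we call the lift a \emph{$(\Pi,\lambda)$-lift}.

\begin{lemma}\label{lem:nec}
If $M$ or $\wh M$ has a $(\Pi,\lambda)$-lift, then $M$ preserves products.
\end{lemma}
\begin{proof}
If $\wh M$ preserves products then so does $M$, so it suffices to treat a lift of $M$. By (\ref{eq:P}) and (\ref{eq:pilift}), $MW$ is the pull-back of $I_p(p)$ along $\phi_2(A,B)$. So the morphisms $z:Z\sr MW$ over $x$ correspond, naturally in $Z$, to the lifts $g:Z_A\sr\wt U$ of the composition $Z_A\sr M(\Gamma.A)\sr U$ given by $\phi(B)$. These lifts correspond to the morphisms $Z_A\sr M(\Gamma.A.B)$ over $M(\Gamma.A)$.

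By naturality it remains to see that $Id_{MW}$ goes to $M(ev)$. By the definition of $ev$ we have $\delta_{\Pi(A,B)}=\lambda(w^*A,ev^*\delta_B)$. The second equation of (\ref{eq:pilift}) now shows that $Id_{MW}$ corresponds to $g=\wt\phi(ev^*\delta_B)=M(ev)\circ\wt\phi(\delta_B)$.
\end{proof}

\begin{lemma}\label{lem:exp}
Suppose that $M$ preserves products. For $A\in Ob_1(\Gamma)$ and any object $\Delta$ of $CC$ there are $w:W\sr\Gamma$ and $e:W.w^*A\sr\Delta$ such that:
\begin{enumerate}
\item for $f:\Theta\sr\Gamma$, the function $z\mapsto q(z,w^*A)\circ e$ is a bijection $\Hom_\Gamma(\Theta,W)\sr\Hom(\Theta.f^*A,\Delta)$;
\item for $x:Z\sr M\Gamma$, the function $z\mapsto(z\times Id)\circ M(e)$ is a bijection $\Hom_{M\Gamma}(Z,MW)\sr\Hom(Z_A,M\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the length of $\Delta$. For $\Delta=pt$ take $W=\Gamma$. Given $(W,e)$ for $\Delta$ and $B\in Ob_1(\Delta)$, put
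$$W'=W.\Pi(w^*A,e^*B),\qquad e'=ev\circ q(e,B).$$
A morphism $Z\sr MW'$ over $M\Gamma$ is a morphism $z:Z\sr MW$ over $M\Gamma$ together with a lift of $z$. By induction, the morphisms $z$ correspond to the morphisms $g:Z_A\sr M\Delta$. Since $M$ preserves products, the lifts of $z$ correspond to the lifts of $z\times Id$ to $M(W.w^*A.e^*B)$. Since $M$ takes the canonical square of $q(e,B)$ to a pull-back, these correspond to the lifts of $g$ to $M(\Delta.B)$. The resulting bijection is the one defined by $e'$. This proves 2, and the same argument for the identity functor proves 1.
\end{proof}

The left Kan extension $L$ need not preserve finite limits or exponentials. The key point is that it nevertheless takes $D$ to $I_{p_M}$.

\begin{problem}
Suppose that $M$ has no monodromy and preserves products. To construct isomorphisms $\chi_F:L(DF)\sr I_{p_M}(LF)$, natural in $F\in\wh{CC}$, whose adjoints take $(A,s)\in DF(\Gamma)$ to the pair $(\phi_M(A),\eta(s))$.
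\end{problem}

\begin{construction}\label{con:chi}
By Theorem \ref{th:lift} we have $(yM\Gamma;\phi_M(A))\cong yM(\Gamma.A)$. So the stated formula defines a morphism $DF\sr M^*I_{p_M}(LF)$. Its adjoint $\chi_F$ is natural in $F$ and is a morphism over $U_M$. We have to show that it is invertible.

Both sides, regarded as functors from $\wh{CC}$ to $\wh\C/U_M$, preserve colimits. For the left side this holds because the fiber of $DF(\Gamma)$ over $A$ is $F(\Gamma.A)$, and $L$ is a left adjoint. For the right side, let $u\in U_M(Z)$ be the component of $(\Gamma,A,x)$. Then $(yZ;u)\cong y(Z_A)$, so the fiber of $I_{p_M}(V)(Z)$ over $u$ is $V(Z_A)$, and this preserves colimits in $V$. We may therefore assume that $F=y\Delta$.

For each element $(\Gamma,A)$ of $Ob_1$ put
$$D_{\Gamma,A}=y\Gamma\times_{Ob_1}D(y\Delta),\qquad I_{\Gamma,A}=yM\Gamma\times_{U_M}I_{p_M}(yM\Delta).$$
Over the category of elements, $Ob_1$ is the colimit of the $y\Gamma$ and $U_M$ is the colimit of the $yM\Gamma$. Colimits are stable under pull-back, so $\chi_{y\Delta}$ is the colimit of the morphisms $L(D_{\Gamma,A})\sr I_{\Gamma,A}$ that it induces. By Lemma \ref{lem:exp}(1), $D_{\Gamma,A}$ is represented by $W$, with universal element $(w,e)$. The morphism in question is then the morphism $yMW\sr I_{\Gamma,A}$ given by $(Mw,Me)$. It is invertible by Lemma \ref{lem:exp}(2).
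\end{construction}

A cartesian morphism $(\alpha,\wt\alpha):p_1\sr p_2$ of universes identifies $(X;F)$ with $(X;F\circ\alpha)$. It therefore defines $\xi:I_{p_1}(U_1)\sr I_{p_2}(U_2)$ and $\wt\xi:I_{p_1}(\wt U_1)\sr I_{p_2}(\wt U_2)$, which take $(F,G)$ to $(F\circ\alpha,G\circ\alpha)$ and to $(F\circ\alpha,G\circ\wt\alpha)$ respectively. If both universes have $P$-structures, we call $(\alpha,\wt\alpha)$ a \emph{$P$-morphism} when
$$P_1\circ\alpha=\xi\circ P_2,\qquad \wt P_1\circ\wt\alpha=\wt\xi\circ\wt P_2 .$$
This is the hypothesis of \cite[Theorem 7.1]{V15} for the universe category functor $(Id,\alpha,\wt\alpha)$.

\begin{theorem}\label{th:pilift}
Let $CC$ be a C-system with a $(\Pi,\lambda)$-structure. Let $M:CC\sr\C$ be an interpretation such that each $M(p_A)$ has pull-backs along all morphisms. Then $\wh M$ has a $(\Pi,\lambda)$-lift to some universe with a $P$-structure in $\wh\C$ if and only if $M$ has no monodromy and preserves products. In that case:
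\begin{enumerate}
\item there is exactly one $P$-structure on $p_M$ for which $(\phi_M,\wt\phi_M)$ is a $(\Pi,\lambda)$-lift;
\item for every universe $p$ with a $P$-structure in $\wh\C$, the $(\Pi,\lambda)$-lifts of $\wh M$ to $p$ correspond under Theorem \ref{th:lift} to the $P$-morphisms $p_M\sr p$.
\end{enumerate}
\end{theorem}
\begin{proof}
The two conditions are necessary by Theorem \ref{th:lift} and Lemma \ref{lem:nec}. Assume that they hold. For the lift $(\phi_M,\wt\phi_M)$, the morphisms $\phi_2$ and $\wt\phi_2$ are the adjoints of $\chi_{Ob_1}$ and $\chi_{\wOb_1}$. So equations (\ref{eq:pilift}) are adjoint to
$$L(\Pi)=\chi_{Ob_1}\circ P_M,\qquad L(\lambda)=\chi_{\wOb_1}\circ\wt P_M .$$
By Construction \ref{con:chi} these have a unique solution $(P_M,\wt P_M)$. Since $\chi$ is natural, the resulting square (\ref{eq:P}) is isomorphic to the image under $L$ of the pull-back square $(\Pi,\lambda):D(\partial)\sr\partial$. That image is a pull-back by Lemma \ref{lem:Lpb}. This proves 1, and with it the sufficiency of the conditions.

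For the lift that corresponds to $(\alpha,\wt\alpha):p_M\sr p$, equations (\ref{eq:pilift}) are adjoint to
$$L(\Pi)\circ\alpha=\chi_{Ob_1}\circ\xi\circ P,\qquad L(\lambda)\circ\wt\alpha=\chi_{\wOb_1}\circ\wt\xi\circ\wt P .$$
Substituting for $L(\Pi)$ and $L(\lambda)$ and cancelling $\chi$ gives the definition of a $P$-morphism. This proves 2.
\end{proof}

\section{Classification of the $(\Pi,\lambda)$-structures on $CC(\C,p)$}

Let $(\C,p)$ be a universe category. By Lemma \ref{lem:nomon}(1), the interpretation $\In$ has no monodromy. Let $p^\sharp:\wt U^\sharp\sr U^\sharp$ be the universe $p_{\In}$ in $\wh\C$. Explicitly, $U^\sharp(Z)$ is the set of diagrams $Z\sr\In\,\Gamma\sr U$ modulo morphisms of contexts, and similarly for $\wt U^\sharp$.

\begin{theorem}\label{th:class}
Let $(\C,p)$ be any universe category.
\begin{enumerate}
\item The canonical homomorphism $H^\sharp:CC(\C,p)\sr CC(\wh\C,p^\sharp)$ is an isomorphism.
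\item Passing to the induced structure is a bijection from the $P$-structures on $p^\sharp$ to the $(\Pi,\lambda)$-structures on $CC(\C,p)$ whose products are preserved by $\In$.
\item Either all $(\Pi,\lambda)$-structures on $CC(\C,p)$ have this property or none has. A structure without it has no $(\Pi,\lambda)$-lift of $\wh{\In}$ to any universe in $\wh\C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\In$ is fully faithful, the unit $F\sr\In^*LF$ is invertible. So the canonical lift gives bijections $Ob_1(\Gamma)\sr\Hom(y(\In\,\Gamma),U^\sharp)$, and $H^\sharp$ is bijective on objects by induction on length. It is fully faithful because $\wh{\In}$ is. This proves 1.

Given a $P$-structure on $p^\sharp$, transport the induced structure along $H^\sharp$. The result is the unique $(\Pi,\lambda)$-structure for which the canonical lift is a $(\Pi,\lambda)$-lift. Its products are preserved by $\In$, by Lemma \ref{lem:nec}. By Theorem \ref{th:pilift}(1), each structure whose products are preserved arises from exactly one $P$-structure. This proves 2. Assertion 3 follows from Lemma \ref{lem:nec} and the fact that preservation of products does not depend on the structure.
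\end{proof}

If $\C$ is locally cartesian closed, every structure induced by a $P$-structure on $p$ is among those classified in 2, by Lemma \ref{lem:nec}. Example \ref{ex:graph} shows that there can be others. Example \ref{ex:heyting} shows that the second alternative of 3 occurs.

We now give a condition under which $p$ can be used in place of $p^\sharp$. Let $N:\C\sr\wh{CC(\C,p)}$ be the functor $NX(\Gamma)=\Hom(\In\,\Gamma,X)$.

\begin{definition}
An object $X$ is \emph{generated by contexts} if it is the colimit of the diagram of all contexts over it. Equivalently, $\Hom(X,Y)\sr\Hom(NX,NY)$ is a bijection for all $Y$.
\end{definition}

The hypothesis of \cite[Lemma 2.6]{V17} is that every object is generated by contexts. Two objects suffice.

\begin{theorem}\label{th:inC}
Let $\C$ be locally cartesian closed, and suppose that $I_p(U)$ and $I_p(\wt U)$ are generated by contexts. Then passing to the induced structure is a bijection from the $P$-structures on $p$ to the $(\Pi,\lambda)$-structures on $CC(\C,p)$.
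\end{theorem}
\begin{proof}
A $(\Pi,\lambda)$-structure is a cartesian morphism $N(I_p(p))\sr N(p)$. By hypothesis it comes from a unique commutative square (\ref{eq:P}). We must show that the comparison $c:I_p(\wt U)\sr E=(I_p(U);P)$ is invertible. Since $N$ preserves pull-backs, $N(c)$ is invertible.

We claim that $E$ is generated by contexts. Pulling back preserves colimits in $\C$, so $E$ is the colimit of the contexts $(\In\,\Gamma;\gamma\circ P)$, taken over all $\gamma:\In\,\Gamma\sr I_p(U)$. Given $\beta:NE\sr NY$, there is therefore a unique $g:E\sr Y$ with $Q(\gamma,P)\circ g=\beta(Q(\gamma,P))$ for all $\gamma$. Any $z:\In\,\Gamma\sr E$ has the form $s\circ Q(\gamma,P)$, where $\gamma$ is the projection of $z$ to $I_p(U)$ and $s$ is a morphism of contexts. Hence $z\circ g=\beta(z)$, that is, $N(g)=\beta$. This proves the claim.

It follows that $N(c)^{-1}=N(d)$ for some $d$. As the domain and the codomain of $c$ are both generated by contexts, $d$ is inverse to $c$.
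\end{proof}

\begin{corollary}\label{cor:kan}
Let $\C$ be locally presentable and locally cartesian closed. Let the fibrations be the morphisms with the right lifting property against a set $J$, and suppose that dependent products of fibrations along fibrations are fibrations. Let $\kappa$ be an inaccessible cardinal, sufficiently large in terms of $\C$ and $J$. Let $p$ be a fibration with fibrant base such that:
\begin{enumerate}
\item $(X;F)$ is $\kappa$-presentable whenever $X$ is;
\item every $\kappa$-presentable fibrant object is isomorphic to some $(pt;F)$.
\end{enumerate}
Then every $(\Pi,\lambda)$-structure on $CC(\C,p)$ is induced by exactly one $P$-structure on $p$.
\end{corollary}
\begin{proof}
Choose a regular $\nu$ such that $\C$ is locally $\nu$-presentable and such that $pt$ and the domains and codomains of $J$ are $\nu$-presentable. Let $\kappa$ exceed $\nu$, $|J|$ and the size of a skeleton of the $\nu$-presentable objects. A $\kappa$-presentable object $S$ is a retract of a $\kappa$-small $\nu$-filtered colimit of $\nu$-presentable objects \cite[Remark 2.15]{AR}. So it receives fewer than $\kappa$ morphisms from each $\nu$-presentable object. Hence $\nu$ steps of the small object argument give a morphism $S\sr RS$ such that $RS$ is $\kappa$-presentable and fibrant, and every morphism from $S$ to a fibrant object extends to $RS$.

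Let $X$ be fibrant. It is the colimit of the filtered category of $\kappa$-presentable objects over it. By 1 the contexts over $X$ form, up to equivalence, a full subcategory of this category. By 2 and the preceding paragraph, every object maps to one in this subcategory. So the subcategory is cofinal, and $X$ is generated by contexts.

Finally, $I_p(V)\sr U$ is the dependent product of $\wt U\times V\sr\wt U$ along $p$. So $I_p(V)$ is fibrant when $V$ is. This applies to $U$ and $\wt U$, and we conclude by Theorem \ref{th:inC}.
\end{proof}

\begin{example}
The universal $\kappa$-small Kan fibration satisfies these hypotheses \cite[Section 2]{KL}. Here $\nu=\aleph_0$, and every inaccessible $\kappa$ is large enough. For large inaccessible $\kappa$ they are also satisfied by Shulman's universes in type-theoretic model toposes. These are relatively $\kappa$-presentable fibrations with fibrant base, of which every relatively $\kappa$-presentable fibration is a pull-back \cite[Sections 5 and 6]{Shulman}.

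The hypothesis of \cite[Lemma 2.6]{V17} fails for the simplicial model. Its contexts are Kan complexes, and a morphism from a Kan complex to $\Delta^1$ factors through $\partial\Delta^1$. So $N$ inverts the inclusion $\partial\Delta^1\sr\Delta^1$.
\end{example}

\section{Functoriality properties of the classification}

Let $(\Phi,\alpha,\wt\alpha):(\C,p)\sr(\C',p')$ be a functor of universe categories. Let $H:CC(\C,p)\sr CC(\C',p')$ be the homomorphism that it defines, with its isomorphisms $\psi_\Gamma:\In(H\Gamma)\sr\Phi(\In\,\Gamma)$, see \cite[Section 6]{V15}. Put $M=\In\circ\Phi$. It has no monodromy by Lemma \ref{lem:nomon}(1), and each $M(p_A)$ is a pull-back of $p'$. The homomorphism $H\circ H^\sharp$ defines a lift of $\wh M$ to $p'^\sharp$, and hence a cartesian morphism $\alpha^\sharp:p_M\sr p'^\sharp$.

\begin{theorem}\label{th:funct}
\leavevmode
\begin{enumerate}
\item Let $CC(\C,p)$ and $CC(\C',p')$ have $(\Pi,\lambda)$-structures, the products of the second being preserved by $\In$. Then $H$ respects these structures if and only if $M$ preserves products and $\alpha^\sharp$ is a $P$-morphism.
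\item Let $\C$ and $\C'$ be locally cartesian closed, with $P$-structures on $p$ and $p'$. Suppose that $I_p(U)$ and $I_p(\wt U)$ are generated by contexts and that $\Phi$ preserves colimits. Then $H$ respects the induced structures if and only if the two equations assumed in \cite[Theorem 7.1]{V15} hold:
$$\Phi(P)\circ\alpha=\xi_\Phi\circ P',\qquad \Phi(\wt P)\circ\wt\alpha=\wt\xi_\Phi\circ\wt P' .$$
\end{enumerate}
\end{theorem}
\begin{proof}
In 1, Theorem \ref{th:class} gives a $P$-structure on $p'^\sharp$ for which $H^\sharp$ is an isomorphism of C-systems with $(\Pi,\lambda)$-structures. So $H$ respects the structures exactly when the lift of $\wh M$ is a $(\Pi,\lambda)$-lift. Now apply Theorem \ref{th:pilift}.

In 2, let $T:\In\,\Gamma\sr I_p(U)$ be an element of $Ob_2(\Gamma)$. The proof of \cite[Theorem 7.1]{V15} computes
$$H(\Pi(T))=\psi_\Gamma\circ\Phi(T)\circ\Phi(P)\circ\alpha,\qquad \Pi'(H(T))=\psi_\Gamma\circ\Phi(T)\circ\xi_\Phi\circ P' .$$
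The morphisms $\Phi(T)$ form a colimit cocone, so they are jointly epimorphic. Hence $H$ commutes with $\Pi$ if and only if the first equation holds. The same argument applies to $\lambda$.
\end{proof}

\section{Lifts inside a Grothendieck topos}

Let $\E$ be a Grothendieck topos. Let $CC$ have a $(\Pi,\lambda)$-structure, and let $M:CC\sr\E$ be an interpretation that preserves products, a condition that is necessary by Lemma \ref{lem:nec}. We determine when $M$ itself has a $(\Pi,\lambda)$-lift. We use the internal language of $\E$. Put
$$X=\coprod_{(\Gamma,A)}M\Gamma,\qquad \wt X=\coprod_{(\Gamma,A)}M(\Gamma.A),\qquad Y=\coprod_{(\Gamma,A,B)}M\Gamma .$$
Let $r:\wt X\sr X$ be the projection, with fibers $r_x$. The types $A$ and $\Pi(A,B)$ define morphisms $d,\pi:Y\sr X$. The type $B$ defines elements $b(v,a)\in X$ for $v\in Y$ and $a\in r_{d(v)}$. Since $M$ preserves products, $M(ev)$ gives isomorphisms
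\begin{equation}\label{eq:fibprod}
r_{\pi(v)}\cong\prod_{a\in r_{d(v)}}r_{b(v,a)} .
\end{equation}

Consider the groupoid in $\E$ whose objects are the $x\in X$ and whose arrows $x\sr x'$ are the isomorphisms $r_x\sr r_{x'}$. Call a subgroupoid $R$ containing all objects \emph{closed} if:
\begin{enumerate}
\item[(a)] it contains the arrows given by the morphisms $M(q(f,A))$;
\item[(b)] whenever $\theta:d(v)\sr d(v')$ is in $R$ and $\theta_a:b(v,a)\sr b(v',\theta(a))$ is a family of arrows in $R$ indexed by $a\in r_{d(v)}$, the arrow $\pi(v)\sr\pi(v')$ that they induce through (\ref{eq:fibprod}) is in $R$.
\end{enumerate}
Intersections of closed subgroupoids are closed. Let $R_M$ be the smallest one.

We use the main theorem of \cite{GSS} in the following form. If there are arbitrarily large inaccessible cardinals, then every morphism of $\E$ is a pull-back of a morphism $p_0$ with two properties. First, the pull-backs of $p_0$ are closed under dependent products along one another. Second, $p_0$ has \emph{realignment}: if $f$ is a pull-back of $p_0$, then every cartesian morphism to $p_0$ from the restriction of $f$ to a subobject of its base extends to a cartesian morphism $f\sr p_0$.

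\begin{theorem}\label{th:topos}
If $M$ has a $(\Pi,\lambda)$-lift to a universe with a $P$-structure in $\E$, then $R_M\sr X\times X$ is a monomorphism. The converse holds if there are arbitrarily large inaccessible cardinals.
\end{theorem}
\begin{proof}
A lift to $p$ gives a cartesian morphism $(u,\wt u):r\sr p$. Let $R(u)$ consist of the arrows $\theta:x\sr x'$ such that $u(x)=u(x')$ and $\theta$ commutes with $\wt u$. Such an arrow is determined by $x$ and $x'$. The groupoid $R(u)$ satisfies (a) by (\ref{eq:delta}). The hypothesis of (b) for $R(u)$ says exactly that $v$ and $v'$ have the same image under the morphism $\phi_2:Y\sr I_p(U)$.

Suppose that the lift is a $(\Pi,\lambda)$-lift. Then $\pi\circ u=\phi_2\circ P$. By the proof of Lemma \ref{lem:nec}, $\wt u$ on $r_{\pi(v)}$ is the composition of (\ref{eq:fibprod}), the map to $I_p(\wt U)$ defined by $\wt u$, and $\wt P$. So $R(u)$ satisfies (b). Hence it contains $R_M$, which proves the first assertion.

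Conversely, suppose that $R_M\sr X\times X$ is a monomorphism. Then $R_M$ is an equivalence relation on $X$ that acts on $\wt X$. Let $p_1:\wt U_1\sr U_1$ be the quotient of $r$. By descent, the projection $(u,\wt u):r\sr p_1$ is cartesian and $R_M=R(u)$. By (a), the formulas $\phi(A)=u|_{M\Gamma}$ and $\wt\phi(o)=M(o)\circ\wt u$ define a lift of $M$ to $p_1$.

Let $Y_1$ be the image of $\phi_2:Y\sr I_{p_1}(U_1)$, and let $g$ be the restriction of $I_{p_1}(p_1)$ to $Y_1$. By (\ref{eq:fibprod}), the pull-back of $g$ to $Y$ is $\pi^*r$. Condition (b) says that the cartesian morphism $\pi^*r\sr r\sr p_1$ is constant on the kernel pair of $Y\sr Y_1$. It therefore descends to a cartesian morphism $g\sr p_1$. This partially defined $P$-structure satisfies (\ref{eq:pilift}), because (\ref{eq:fibprod}) takes $M(\lambda(A,b))$ to $M(b)$.

It remains to make it total. Choose $p_0$ as above with a cartesian morphism $p_1\sr p_0$, and put $p=p_0\times Id_{\Omega^{U_1}}$. The power object $\Omega^{U_1}$ is injective, so $p$ has the same pull-backs as $p_0$ and has realignment. Together with the singleton morphism $U_1\sr\Omega^{U_1}$, the chosen morphism gives a cartesian morphism $p_1\sr p$ that is a monomorphism on bases. Then $\xi:I_{p_1}(U_1)\sr I_p(U)$ is a monomorphism, and the restriction of $I_p(p)$ along it is $I_{p_1}(p_1)$. So $g$ is the restriction of $I_p(p)$ to a subobject.

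The morphism $I_p(p)$ is a dependent product of pull-backs of $p$, hence itself a pull-back of $p$. By realignment, $g\sr p_1\sr p$ extends to a $P$-structure on $p$. For this structure, our lift followed by $p_1\sr p$ satisfies (\ref{eq:pilift}).
\end{proof}

\section{Appendix: some counterexamples}

\begin{example}\label{ex:conj}
\emph{A fully faithful interpretation that preserves products and has monodromy.}

Let $\C$ be the category of pairs of hereditarily finite sets, and let $\K$ be the full subcategory of pairs of non-empty sets. Call a \emph{datum} a finite group $G$ together with a $G$-equivariant morphism $E\sr V$ in $\K$ such that both components of $E\sr V$ are surjective and $G$ acts freely on the first component of $V$. Then $G$ acts freely on $\Hom(\Delta,V)$ for every $\Delta\in\K$. Let $p$ be the coproduct in $\wh\K$, over all data up to isomorphism, of the morphisms
$$yE/G\sr yV/G .$$
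Every morphism $y\Delta\sr yV/G$ comes from a morphism $\Delta\sr V$. By freeness, the pull-back of $p$ along it is $y(\Delta\times_VE)$.

This universe has a $P$-structure. Indeed, the preceding description shows that $I_p(p)$ is the coproduct, over pairs of data $(G,E,V)$ and $(G',E',V')$, of the morphisms $yE''/(G\times G')\sr yV''/(G\times G')$, where in each component
$$V''=\coprod_{v\in V}(V')^{E_v},\qquad E''=\coprod_{v\in V}(E')^{E_v}.$$
If $(g,g')$ fixes a point of the first component of $V''$, then $g=1$, and then $g'=1$ because $E_v$ is non-empty. So $(G\times G',E'',V'')$ is a datum, and each summand of $I_p(p)$ is isomorphic to a summand of $p$.

Let $CC=CC(\wh\K,p)$ with the induced $(\Pi,\lambda)$-structure. Its contexts are representable, and every representable is isomorphic to a context. This gives an equivalence $CC\sr\K$. Let $M$ be this equivalence followed by the inclusion into $\C$. The pull-backs and dependent products of componentwise surjections of $\K$, computed in $\C$, lie in $\K$. So $M$ is a fully faithful interpretation that preserves products.

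Let $V=(\{-1,1\},\{-1,0,1\})$ and let $t:V\sr V$ be the change of sign. Consider the datum given by $G=\{1,t\}$ and the first projection $E=V\times V\sr V$, with the diagonal action. Take $\Gamma$ with $M\Gamma\cong V$, and let $A$ be the type given by $yV\sr yV/G$. Then $t^*A=A$ and $M(\Gamma.A)\cong V\times V$. Moreover $M(q(t,A))=t\times t$, since $t\times t$ lies over $t$ and commutes with the projection $yE\sr yE/G$.

Now let $Z=(\emptyset,pt)$ and let $x:Z\sr V$ select $0$. Then $t$ is an endomorphism of the object $(\Gamma,A,x)$ of $T_Z$. It acts on $\Fib(\Gamma,A,x)=\{-1,0,1\}$ by the change of sign. By Theorem \ref{th:lift}, $\wh M$ has no lift to any universe. Taking second components gives a set-valued counterexample, with $Z=pt$.
\end{example}

\begin{remark}\label{rem:Bordg}
Example \ref{ex:conj} contradicts the main theorem of \cite{Bordg}. The gap is in the lemma of that paper which asserts that $L$ preserves the pull-backs of $\partial$. Its proof identifies $LX\times_{U_M}\wt U_M$ with a colimit of fiber products formed over the objects $L(y\Gamma)$. This presupposes that $L$ takes the left square of (\ref{eq:sq}) to a pull-back, which is condition 3 of Theorem \ref{th:lift}. Our Lemma \ref{lem:Lpb} is that lemma with the missing hypothesis supplied.
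\end{remark}

\begin{example}\label{ex:graph}
\emph{In Theorem \ref{th:class} the universe $p^\sharp$ cannot be replaced by a universe in $\C$.}

Let $\C$ be the topos of reflexive directed graphs. For a set $S$ let $\nabla S$ be the graph with vertex set $S$ and exactly one edge for each ordered pair of vertices. The functor $\nabla$ is fully faithful and right adjoint to the functor of vertices. Let $K$ be the graph with one vertex and one non-identity edge. Let $V$ be the set of positive integers, let $\wt V=\{(n,i)\mid 1\le i\le n\}$, and let $p$ be the projection $\nabla\wt V\times K\sr\nabla V\times K$.

Up to isomorphism, the contexts are the $\nabla S$ with $S$ finite and non-empty. A type over $\nabla S$ is a pair $A=(n,\rho)$ of a function $n:S\sr V$ and an irreflexive relation $\rho$ on $S$. It extends $\nabla S$ to $\nabla\{(s,i)\mid i\le n(s)\}$. A term of type $A$ is a choice of an $i\le n(s)$ for each $s$. For $B=(m,\sigma)$ over the extension, put
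$$\Pi(A,B)=\Big(s\mapsto\prod_{i\le n(s)}m(s,i),\ \ \{(s,s')\in\rho\mid (s',s)\notin\rho\}\Big).$$
For each $T=(A,B)\in Ob_2(pt)$ choose a bijection $\ell_T$ from $\prod_i\{1,\dots,m(i)\}$ to $\{1,\dots,\prod_i m(i)\}$. Define $\lambda$ at each vertex $s$ by the bijection $\ell_T$, where $T$ is the restriction of $(A,B)$ to $s$. Both operations are natural in $S$, and they form a $(\Pi,\lambda)$-structure. Its products are preserved by $\In$, because morphisms into $\nabla S$ are functions on vertices.

We claim that there is no universe $p'$ in $\C$ with a $P$-structure for which some $(\Pi,\lambda)$-lift of $\In$ gives an isomorphism $CC(\C,p)\sr CC(\C,p')$. Suppose that there is one. Then $\phi$ and $\phi_2$ are bijections. Take $\Gamma$ with $\In\,\Gamma\cong\nabla\{0,1\}$, and let $T\in Ob_2(pt)$ be the element with $n=m=1$. The elements of $Ob_2(\Gamma)$ that restrict to $T$ at both vertices correspond to ordered pairs of loops at the vertex $\phi_2(T)$ of $I_{p'}(U')$. The operation $\Pi$ applies $P'$ to each of the two loops. So the number of its values on these elements, if finite, is a perfect square. But by the definition of $\Pi$ it is the number of asymmetric relations on $\{0,1\}$, which is $3$.
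\end{example}

\begin{example}\label{ex:sets}
\emph{In Theorem \ref{th:pilift} the category $\wh\C$ cannot be replaced by $\C$, even for $\C=Sets$.}

Keep the C-system of Example \ref{ex:graph}, and let $M$ take a context to its set of vertices. It preserves products, and it has no monodromy by Lemma \ref{lem:nomon}(1). So $\wh M$ has a $(\Pi,\lambda)$-lift.

Let $A$ be the type over $pt$ with $n=2$. Let $B$ and $B'$ be types over its extension, both with $m(1)=1$ and $m(2)=2$, but with different relations. Choose $\ell_{(A,B)}\ne\ell_{(A,B')}$. The types $B$ and $B'$ have the same restriction to each of the two vertices. So by (a) the identity bijections between their fibers lie in $R_M$. By (b), $R_M$ then contains $\ell_{(A,B)}^{-1}\circ\ell_{(A,B')}$, which is a non-identity automorphism of the point of $X$ given by $\Pi(A,B)=\Pi(A,B')$. By the first assertion of Theorem \ref{th:topos}, $M$ has no $(\Pi,\lambda)$-lift in $Sets$.
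\end{example}

\begin{example}\label{ex:heyting}
\emph{The functor $\In$ need not preserve products.}

Let $\C$ be the category of presheaves on the Boolean algebra $\{0,a,b,1\}$, and let $p$ be the coproduct of the morphisms from $y0$, $ya$ and $y1$ to the final object. The contexts form the chain $0<a<1$. The types over any context are the elements of this chain, and $A$ has a term over $\Gamma$, necessarily unique, exactly when $\Gamma\le A$. So the Heyting implication of the chain is a $(\Pi,\lambda)$-structure. It has $\Pi(a,0)=0$, whereas the corresponding dependent product in $\C$ is $yb$.
\end{example}

\end{document}
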